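\documentclass[DIV12,11pt]{scrartcl}

\usepackage{amssymb,amsmath,amsthm}

\setkomafont{title}{\normalfont \LARGE}
\setkomafont{section}{\normalfont \Large \bfseries \boldmath}
\setkomafont{subsection}{\normalfont \large \bfseries \boldmath}

\DeclareMathOperator{\probab}{\mathbb{P}}
\DeclareMathOperator{\expected}{\mathbb{E}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\hop}{hop}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\sd}{sd}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{Nearest-Neighbor Walks on Random Shortest Path Metrics: The Starting Vertex Matters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The nearest-neighbor heuristic for the traveling salesman problem has one free parameter, its starting vertex. Aldous asked whether this choice can change the length of the resulting walk by more than a constant factor. He conjectured that, for a uniformly random start, the standard deviation of the length is at most a constant times its mean.

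We answer the question, disprove the conjecture, and determine both extremal orders. On $n$ vertices, the largest ratio between the worst and the best start is $\Theta(\log n)$, and the largest ratio of standard deviation to mean is $\Theta(\sqrt{\log n})$. The upper bounds come from counting clusters at every scale. The lower bounds need no tuning of lengths: they hold for shortest path metrics generated by independent, identically distributed exponential edge weights.

We also show that the constant approximation ratio known for such metrics on complete graphs extends to all sparse graphs of uniformly superlinear growth, but not to all sparse graphs. There are planar graphs of maximum degree three on which, with high probability, every starting vertex loses a factor of $\Theta(\log n)$.
\end{abstract}

\section{Introduction}

The nearest-neighbor heuristic starts at some vertex of a metric space and repeatedly moves to the closest vertex that it has not yet visited. It is one of the oldest ways of building a tour for the traveling salesman problem (TSP), and a natural rule for exploring a graph. In the worst case, it loses a factor of $\Theta(\log n)$ against the optimum. On the usual random instances, it loses only a constant factor.

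Bringmann, Engels, Manthey, and Rao~\cite{BEMR} explained this for \emph{random shortest path metrics}, in which the edges of a graph get independent exponential weights and distances are measured along lightest paths. Their idea is to partition the instance, for every $\Delta$, into few clusters of diameter about $\Delta$. The walk makes a longer step only from the last vertex that it visits in a cluster. On the complete graph, the number of clusters decays so quickly with $\Delta$ that the contributions of all scales add up to a constant.

This argument does not see where the walk starts. Aldous~\cite[Sections 2.4 and 2.5]{Aldous} asked whether the start can matter at all, beyond constant factors. Let $L(v)$ be the length of the walk from $v$ in a finite connected graph with edge lengths. He posed an open problem and a conjecture.
\begin{description}
\item[Open problem.] Is $\max_v L(v) / \min_v L(v)$ bounded over all finite graphs?
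\item[Conjecture.] For a uniformly random $v$, the standard deviation of $L(v)$ divided by its mean is bounded over all finite graphs.
\end{description}
He also asked whether $|L(v)-L(v')|$ is small on average over nearby vertices $v$ and $v'$, and whether independent exponential edge lengths make the length of the walk concentrate.

We settle these questions by finding out when the cluster count is tight. On graphs that look like a line, the count allows every scale to cost as much as an optimal tour. We construct such a graph in which every scale does cost that much if the walk runs in one direction, whereas the total cost is linear if it runs in the other.

\subsection{Known and Related Results}

Rosenkrantz, Stearns, and Lewis~\cite{RSL} proved that the worst-case approximation ratio of the heuristic is $\Theta(\log n)$. Simpler or more restricted bad instances are due to Hurkens and Woeginger~\cite{HW}, to Hougardy and Wilde~\cite{HoWi}, and, for trees, to Fritsch~\cite{Fritsch}. These instances are hierarchical: at every scale, the walk passes a vertex and must later return for it. We borrow this pattern. Those constructions, however, prescribe the lengths or the way in which ties are broken, and we can do neither. As for the starting vertex, the example recorded by Aldous~\cite{Aldous} is a path, where it changes the length by a factor of $2$. We are not aware of an earlier answer to his problem or his conjecture.

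The constant expected ratio on complete graphs~\cite{BEMR} was extended to dense random graphs by Klootwijk, Manthey, and Visser~\cite{KMV}. Klootwijk and Manthey~\cite{KM} obtained it for sparse graphs whose cuts grow polynomially with the size of the set cut off. For the 2-opt heuristic, they needed no condition on the cuts, which left open whether the nearest-neighbor heuristic needs one. For greedy matching, a logarithmic loss occurs already for random points on a line~\cite{FMR}.

Aldous~\cite{Aldous} stated the connection between the walk and coverings by balls for general graphs, and he applied it to grids and complete graphs with random lengths. Frieze and Pegden~\cite{FP} bounded the length of the walk in Ahlfors-regular spaces. The local behavior of our walk at a branching point is that of the greedy walk on a line; see Bordenave, Foss, and Last~\cite{BFL}.

\subsection{Our Results}

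We begin with structural properties (Section~\ref{sec:structure}). Counting clusters bounds Aldous's two ratios by $1+\ln n$ and $\sqrt{\ln n}$ (Corollary~\ref{cor:upper}). Our main tool for the converse is a description of the walk on a path with parallel detours. With high probability, the edge weights influence the large-scale course of this walk essentially through one fair coin per detour (Lemma~\ref{lem:pass}).

We then analyze the heuristic (Section~\ref{sec:analysis}). Clustering gives an expected length of $O(n)$ on every graph whose balls grow uniformly a little faster than linearly (Theorem~\ref{thm:growth}). For linear growth, we construct a chain that costs $\Omega(n \log n)$ in one direction and $O(n)$ in the other (Theorem~\ref{thm:chain}). It yields planar graphs of maximum degree three on which even the best start has approximation ratio $\Theta(\log n)$ (Theorem~\ref{thm:allstarts}). Thus, the result of Klootwijk and Manthey does not extend to all sparse graphs.

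Finally, we turn to the starting vertex (Section~\ref{sec:start}). If we close the chain to a cycle, then a constant fraction of all starts cost $\Theta(n)$, a constant fraction cost $\Theta(n\log n)$, and the two kinds are adjacent along a constant fraction of the edges (Theorem~\ref{thm:necklace}). So the largest ratio between two starts is $\Theta(\log n)$ (Corollary~\ref{cor:ratio}). Attaching a clique shows that the largest ratio of standard deviation to mean is $\Theta(\sqrt{\log n})$ (Theorem~\ref{thm:sd}).

\section{Model and Notation}

Let $G=(V,E)$ be a connected graph with $n$ vertices and positive edge weights. The \emph{distance} $d(p,q)$ is the least weight of a path from $p$ to $q$, and $\hop(p,q)$ is the least number of edges of such a path. We speak of \emph{random weights} if the weights are independent with distribution $\Exp(1)$. Then, almost surely, different pairs of vertices have different distances. Thus, every outcome that we use is also a deterministic instance without ties.

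The \emph{walk} from $v$ is the sequence $v=v_1, \ldots, v_n$ in which $v_{i+1}$ is the vertex outside $\{v_1, \ldots, v_i\}$ that is closest to $v_i$. We call $(v_i,v_{i+1})$ a \emph{step} and set $L(v) = \sum_{i<n} d(v_i,v_{i+1})$. The shortest path of a step runs through visited vertices only, so the visited vertices always induce a connected subgraph.

Let $\opt$ be the minimum of the same sum over all orderings of $V$. It lies between the weight of a minimum spanning tree and twice that weight. Returning to the start changes $L(v)$ and $\opt$ by a factor of at most $2$, so our asymptotic results hold for closed tours as well.

For fixed weights, $\avg(L)$ and $\sd(L)$ denote the mean and the standard deviation of $L(v)$ for a uniformly random $v \in V$. An event holds \emph{with high probability} if its probability is $1-o(1)$. In all constructions, $n$ is sufficiently large.

\section{Structural Properties}
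\label{sec:structure}

\subsection{Clusters}

Let $N(\Delta)$ be the least number of clusters in a partition of $V$ into clusters of diameter at most $\Delta$. The following lemma is the counting argument of Bringmann et al.~\cite{BEMR}, in the integral form given by Aldous~\cite{Aldous}.

\begin{lemma}
\label{lem:clusters}
For all $v \in V$, we have $L(v) \leq \int_0^\infty \bigl(N(\Delta)-1\bigr) \,\mathrm d\Delta$.
\end{lemma}

\begin{proof}
Fix an optimal partition for $\Delta$. If the step from $p$ is longer than $\Delta$, then $p$ is the last vertex of its cluster to be visited. No step starts at $v_n$. Hence, at most $N(\Delta)-1$ steps are longer than $\Delta$. Integrating over $\Delta$ gives the claim.
\end{proof}

The first statement of the next corollary is the bound of Rosenkrantz et al.~\cite{RSL}, up to the constant.

\begin{corollary}
\label{cor:upper}
For all weights and all $v$, we have $\opt \leq L(v) \leq (1+\ln n) \cdot \opt$. Consequently,
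\[
 \frac{\max_v L(v)}{\min_v L(v)} \leq 1 + \ln n
 \qquad \text{and} \qquad
 \frac{\sd(L)}{\avg(L)} \leq \sqrt{\ln n}.
\]
\end{corollary}

\begin{proof}
Cut an optimal ordering greedily into pieces of length at most $\Delta$. Every piece but the last, together with the step that follows it, is longer than $\Delta$. Thus, $N(\Delta) - 1 \leq \min\{n, \opt/\Delta\}$, and $N(\Delta) = 1$ for $\Delta \geq \opt$. Lemma~\ref{lem:clusters} now gives the bound on $L(v)$, and the first ratio follows. For the second, we have $\avg(L^2) \leq (1+\ln n) \cdot \opt \cdot \avg(L) \leq (1+\ln n) \cdot \avg(L)^2$.
\end{proof}

\subsection{Weights of Paths}

For our constructions, let
\[
 h = \lceil 4 \cdot 10^5 \ln n \rceil \qquad \text{and} \qquad u = 100h.
\]
We make no attempt to optimize constants. Consider a connected graph in which all degrees are $2$ or $3$, and not all are $2$. A \emph{segment} is a path between vertices of degree $3$ whose inner vertices have degree $2$. We call the graph \emph{admissible} if it has $n$ vertices and every edge lies in a segment with at least $u$ edges. We call the weights \emph{regular} if every path with $j$ edges has a weight within $(j+h)/100$ of $j$.

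\begin{lemma}
\label{lem:regular}
Random weights on an admissible graph are regular with probability $1-O(n^{-2})$. If the weights are regular, then the following holds.
\begin{enumerate}
\item[(a)] $|d(p,q) - \hop(p,q)| \leq (\hop(p,q)+h)/100$ for all $p$ and $q$.
\item[(b)] A path with at most $4h$ edges is the shortest path between its ends.
\item[(c)] If the current vertex of a walk has an unvisited neighbor, then the next step is shorter than $h$ and leads to a vertex fewer than $h$ hops away.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the weight of a fixed path with $j$ edges. For $0 < \theta \leq 1/2$, we have $\expected(e^{\pm\theta(X-j)}) \leq e^{\theta^2 j}$. Taking $\theta = 1/400$ yields
\[
 \probab\bigl(|X-j| > (j+h)/200\bigr) \leq 2e^{-h/80000} \leq 2n^{-5}.
\]
With probability $1-O(n^{-2})$, none of the $O(n^2)$ subpaths of segments has such a deviation. An arbitrary path with $j$ edges consists of at most $2 + j/u$ such subpaths. Its deviation is then at most $(j + 2h + hj/u)/200 \leq (j+h)/100$.

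Statement~(a) is immediate. For~(b), every cycle has at least $100h$ edges, so any other path between the same ends has at least $96h$ edges and is heavier. For~(c), an edge weighs at most $1 + (1+h)/100 < 0.98h$, while vertices at least $h$ hops apart have distance at least $0.98h$.
\end{proof}

In the remainder of this section, the graph is admissible. Statements about the course of a walk assume regular weights. We frequently use the following consequence of~(b) and~(c): if the current vertex has an unvisited neighbor, and all unvisited vertices fewer than $h$ hops away are reached through this neighbor, then the walk moves to it.

\subsection{Races}

Take two otherwise disjoint paths of $h$ edges that start at a vertex $z$. Run the heuristic from $z$ on the union of these two paths alone. The path whose last vertex is visited first \emph{wins the race at $z$}. The winner depends only on the $2h$ weights involved. By symmetry, each path wins with probability $1/2$.

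\begin{lemma}
\label{lem:race}
Suppose that a walk is at $z$, and that the unvisited vertices within $2h$ hops of $z$ are exactly those on two otherwise disjoint paths of $2h$ edges starting at $z$. Then the walk makes at most $2h$ steps, each shorter than $h$, in which it visits the first $h$ vertices of the winning path, fewer than $h$ vertices of the losing path, and nothing else. Its next step continues along the winning path.
\end{lemma}

\begin{proof}
Until it reaches the $h$-th vertex of either path, the walk has an unvisited neighbor. By Lemma~\ref{lem:regular}(c), it stays on the two paths. By Lemma~\ref{lem:regular}(b), it makes the same decisions as in the race. At the $h$-th vertex of the winner, all unvisited vertices of the loser are more than $h$ hops away.
\end{proof}

\subsection{Chains and Retreats}

A \emph{chain} of length $m$ is obtained from the path $0, 1, \ldots, m$, which we draw from left to right, as follows. Choose intervals $[a,b]$ of length at least $u$ that are at least $u$ apart from each other and from $0$ and $m$. For each interval, add a second path with $b-a$ edges from $a$ to $b$. The two paths from $a$ to $b$ are the \emph{arcs} of the \emph{bead} $[a,b]$. A chain has at most $2m+1$ vertices. It is attached to the rest of the graph only at $0$ and $m$, and these two vertices have degree $2$ in the whole graph.

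Given a bead $[a,b]$, let $A$ be the arc that loses the race at $a$ between the two arcs. Consider the race at $b$ between $A$ and the path that continues to the right. The bead is \emph{closed} if $A$ wins this race, and \emph{open} otherwise. All these races involve disjoint sets of edges. Hence, under random weights, the beads are open independently with probability $1/2$.

A walk \emph{enters the chain from the left} if the chain is preceded on its left by a path of $3m$ vertices of degree $2$ and if, at the first visit to $0$, all these vertices and no other vertices of the chain have been visited. The \emph{pass} is the part of the walk from then on until the first visit to $m$. Entering from the right is defined symmetrically.

A \emph{remnant} of a bead is one of its arcs with the end vertices and fewer than $h$ further vertices at each end removed. The next lemma shows that unvisited remnants behave like a stack.

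\begin{lemma}
\label{lem:pass}
A walk that enters a chain from the left visits only vertices of the chain during the pass, and it treats the beads from left to right as follows.
\begin{enumerate}
\item[(a)] At an open bead, it visits everything except for a remnant and moves on.
\item[(b)] At a closed bead $[a,b]$, it visits the whole bead and starts a \emph{retreat}. In the retreat, it clears zero or more of the remnants to its left, nearest first and each from right to left. It then \emph{returns} in a single step to the first unvisited vertex to the right of $b$ and moves on.
\item[(c)] During this retreat, let $a'$ be the left end of the bead cleared last (initially, $a' = a$), and let $y = b-a'$. Let $b'$ be the right end of the nearest bead on the left that still has a remnant, and let $g = a'-b'$, with $g = \infty$ if there is no such bead. If $g \leq 0.9y$, then the walk jumps to this remnant and clears it. If $g \geq 1.1y$, then it returns.
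\item[(d)] A jump has length at most $1.04g$, and a return has length between $0.97y$ and $1.03y$. Every step that is neither a jump, a return, nor part of a race follows a single edge.
\end{enumerate}
The mirror image of these statements holds for a walk that enters from the right.
\end{lemma}

\begin{proof}
We use induction over the beads. Beads are at least $u = 100h$ apart. Thus, by Lemma~\ref{lem:regular}(c), remnants of other beads never distract a walk whose current vertex has an unvisited neighbor.

The walk reaches $a$ edge by edge. By Lemma~\ref{lem:race}, it visits fewer than $h$ inner vertices of the losing arc $A$ and follows the other arc to $b$. There, Lemma~\ref{lem:race} applies again. If the bead is open, then the walk moves on, and the unvisited part of $A$ is a remnant. If the bead is closed, then the walk follows $A$ backwards until no unvisited vertex is left on it. This happens within $h$ edges of $a$. The first unvisited vertex $f$ to the right of $b$ is within $h$ edges of $b$.

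Now suppose that the walk has just cleared a bead and stands at a vertex $p$ of this bead, within $h$ edges of $a'$. All unvisited vertices to the right are reached through $f$. Since $|\hop(p,f) - y| \leq h$ and $y \geq 100h$, Lemma~\ref{lem:regular}(a) gives
\[
 0.97y \leq d(p,f) \leq 1.03y.
\]
If $g = \infty$, then any path that leads to an unvisited vertex by leaving the chain on the left has at least $3m$ edges. As $y \leq m$, the walk returns to $f$.

Otherwise, let $q$ be the right end of the remnant in the bead that ends at $b'$. It is within $h$ edges of $b'$. Any path from $b'$ to the left that reaches an unvisited vertex and avoids $q$ has at least $u$ edges. So $q$ is the closest unvisited vertex on the left. Since $g \leq \hop(p,q) \leq g+2h$ and $g \geq 100h$, we have
\[
 0.98g \leq d(p,q) \leq 1.04g.
\]
The next step leads to $q$ or to $f$, and comparing the two estimates gives~(c). If it leads to $q$, then the walk runs through the remnant edge by edge and stops within $h$ edges of the left end of its bead. This restores the situation just analyzed. If it leads to $f$, then the walk continues edge by edge to the next bead or to $m$.
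\end{proof}

\section{Analysis of the Heuristic}
\label{sec:analysis}

\subsection{Graphs of Superlinear Growth}

We first determine what clustering gives on an arbitrary graph. Let $\beta(r)$ be the minimum, over all vertices $v$, of the number of vertices within $r$ hops of $v$, and let $D = \max_{p,q} \hop(p,q)$. The proof below follows the pattern of Bringmann et al.~\cite{BEMR} and of Aldous's treatment of the grid~\cite{Aldous}: we use few large clusters and put exceptional vertices into clusters of their own.

\begin{theorem}
\label{thm:growth}
For every connected graph with random weights,
\[
 \expected\Bigl(\max_v L(v)\Bigr) = O\left(n \cdot \sum_{r=0}^{D} \frac 1{\beta(r)}\right).
\]
\end{theorem}

\begin{proof}
For an integer $r \geq 1$, choose a maximal set of \emph{centers} that are pairwise more than $2r$ hops apart. There are at most $n/\beta(r)$ centers, and there is only one if $r > D$. Fix, for every vertex, a path of at most $2r$ edges to a center. The weight of this path exceeds $4r$ with probability at most $2^{2r} e^{-2r}$. If it does, then the vertex forms its own cluster. Otherwise, it joins the cluster of its center. All clusters have diameter at most $8r$, so
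\[
 \expected\bigl(N(8r)-1\bigr) \leq n \cdot (2/e)^{2r} + \begin{cases} n/\beta(r) & \text{if $r \leq D$,} \\ 0 & \text{otherwise.} \end{cases}
\]
By Lemma~\ref{lem:clusters}, $\max_v L(v) \leq 8n + 8\sum_{r \geq 1} (N(8r)-1)$. As $\beta(0) = 1$, the theorem follows.
\end{proof}

If the graph has $O(n)$ edges, then a Chernoff bound shows that, for a small constant $c>0$, fewer than $n/2$ edges are lighter than $c$ with probability $1-e^{-\Omega(n)}$. In this case, $\opt = \Omega(n)$. In the remaining case, Corollary~\ref{cor:upper} bounds the approximation ratio. Hence, the expected ratio is $O(1)$ on all sparse graphs with, for instance, $\beta(r) = \Omega(r \log^{1+\eps} r)$ for $r \leq D$.

For linear growth, Theorem~\ref{thm:growth} gives only $O(n \log n)$. We show next that this can be attained.

\subsection{A One-Way Chain}

We want a retreat of length about $\ell$ in every stretch of length $\ell$, at all scales $\ell$. By Lemma~\ref{lem:pass}(c), a retreat travels far if it finds remnants at geometrically growing distances. We place such remnants on one side only, and this makes the chain asymmetric. Since each bead behaves randomly, we build two reliable components out of $h$ beads each.

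\begin{itemize}
\item A \emph{marker} consists of $h$ beads of length $u$, with gaps of length $2u$ before, between, and after them. Its length is $\mu = (3h+2)u$.
\item A \emph{trigger} consists of $h$ beads of length $x = 100\mu$, with gaps of length $u$ between them. Its length is $Z = hx + (h-1)u$.
\end{itemize}
Note that $\mu = O(h^2)$ and $Z = O(h^3)$. A closed bead of a marker has $y = u$ and $g \geq 2u$, so its retreat clears no remnant.

A \emph{block} of length $\ell$ is an arrangement of beads on $[0,\ell]$, defined recursively. If $\ell < h^5$, then the block is \emph{empty} and has no beads. Otherwise, let $\tau = \ell - 4Z$, and let
\[
 t_0 = x/2, \qquad t_{i+1} = \lfloor 3t_i/2 \rfloor, \qquad I = \max\{i \mid t_i \leq \ell/3\}.
\]
Then $t_I > 2\ell/9$, and $I+1 \leq h$ for $\ell \leq n$. The block consists of
\begin{itemize}
\item a trigger on $[\tau, \tau+Z]$, which is followed by a gap of length $3Z$;
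\item markers $M_0, \ldots, M_I$, where $M_i$ occupies $[\tau-t_i, \tau-t_i+\mu]$;
\item a sub-block on $[0,\tau-t_I]$, which we call the \emph{first} sub-block, and, for $1 \leq i \leq I$, a sub-block on the interval between $M_i$ and $M_{i-1}$.
\end{itemize}
We call this trigger and these markers the block's \emph{own}. By induction, all beads of a block are at least $u$ apart from each other and from its ends. From now on, let
\[
 m = \lfloor n/30 \rfloor,
\]
and let the \emph{one-way chain} be the chain whose beads form a block of length $m$.

\begin{theorem}
\label{thm:chain}
Consider an admissible graph with random weights that contains a one-way chain. With probability $1-O(n^{-2})$, the weights are regular and the following holds for all walks.
\begin{enumerate}
\item[(a)] If a walk enters from the left, then its pass has length $\Omega(n \log n)$.
\item[(b)] If a walk enters from the right, then its pass has length $O(n)$.
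\end{enumerate}
\end{theorem}

Call the weights \emph{good} if they are regular, every marker contains an open bead, and every trigger contains a closed bead. There are at most $n$ markers and triggers, and each fails with probability $2^{-h}$. Together with Lemma~\ref{lem:regular}, this shows that the weights are good with probability $1-O(n^{-2})$. We need the following lemma to prove Theorem~\ref{thm:chain}.

\begin{lemma}
\label{lem:block}
Assume that the weights are good and that a walk enters the one-way chain from the left. Then every non-empty block $B$ of the recursion, of length $\ell$, has the following properties.
\begin{enumerate}
\item[(i)] No retreat that starts in $B$ clears a remnant outside $B$.
\item[(ii)] When the walk first reaches the right end of $B$, all remnants in $B$ belong to its own trigger.
\item[(iii)] Some retreat that starts in its own trigger ends with a return of length at least $\ell/5$.
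\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\ell$ and measure positions from the left end of $B$. Consider the moment at which the walk reaches $\tau$. So far, retreats that started in $B$ have started in one of its own markers or in a sub-block. The former clear no remnant. The latter stay in their sub-block by~(i). Thus, each of $M_0, \ldots, M_I$ has a remnant. By~(ii), all remnants of $B$ to the left of $M_I$ lie within $4Z$ of $M_I$.

Let $[a,b]$ be the first closed bead of the trigger.

\begin{claim}
\label{cla:retreat}
The retreat from $[a,b]$ clears all remnants in $B$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:retreat}]
We check that $g \leq 0.9y$ as long as $B$ contains a remnant. All earlier beads of the trigger are open and still have their remnants. While any of these is left, we have $g = u$ and $y \geq x$. Afterwards, the bead cleared last has its left end at $\tau - t$ for some $t \geq 0$, and $y \geq x+t$. There are three cases.

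If $M_0$ still has a remnant, then $g \leq t_0 = x/2 \leq y/2$.

If $M_i$ with $i \geq 1$ is the rightmost of the block's own markers that still has a remnant, then the retreat has cleared a remnant of $M_{i-1}$. Hence, $t \geq t_{i-1} - \mu$, and
\[
 g \leq t_i - t \leq t_{i-1}/2 + \mu, \qquad y \geq t_{i-1} + 99\mu.
\]
Again, $g \leq y/2$.

If none of these markers has a remnant, then $g \leq 4Z + \mu$ and $y \geq t_I - \mu \geq \ell/5$. Since $\ell \geq h^5$, we have $g \leq y/2$ also in this case.
\end{proof}

When the last remnant in $B$ has been cleared, the left end of its bead is at position $\tau - t_I - 4Z$ or further right. Therefore,
\[
 2\ell/9 - \mu \leq y \leq \ell/3 + 5Z \qquad \text{and} \qquad g \geq 2\ell/3 - 8Z.
\]
So $g \geq 1.1y$, and the walk returns without touching a remnant outside $B$. The return has length at least $0.97y \geq \ell/5$, which proves~(iii).

From now on, all remnants in $B$ lie in the trigger, which gives~(ii). A later retreat from this trigger has $y \leq Z$ while it stays in the trigger, and any remnant outside $B$ has $g \geq \tau > 1.1Z$. This completes the proof of~(i).
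\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Assume that the weights are good.

\medskip\noindent
\emph{Part (a).} For a block of length $\ell$, let $R(\ell)$ be the sum of one fifth of the lengths of all non-empty blocks in its recursion, including itself. The returns in Lemma~\ref{lem:block}(iii) are different steps for different blocks. Thus, the pass has length at least $R(m)$. We show by induction that
\begin{equation}
\label{eq:R}
 R(\ell) \geq \frac{\ell}{25} \cdot \ln \frac{\ell}{h^5} \qquad \text{for $1 \leq \ell \leq m$.}
\end{equation}
This is trivial for $\ell < h^5$. Otherwise, let $\ell_0$ be the length of the first sub-block, and let $\ell_i = t_i - t_{i-1} - \mu$ for $1 \leq i \leq I$ be the lengths of the others. We have $\ell - \sum_i \ell_i = 4Z + t_0 + I\mu = O(h^3)$, and so
\[
 \Bigl(\ell - \sum_i \ell_i\Bigr) \cdot \ln \frac{\ell}{h^5} = O(h^4) \leq \ell.
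\]
Furthermore, $\ell_i \leq t_i/3 \leq 0.7^{I-i} \cdot \ell/9$ for $i \geq 1$. Using $\ln z \leq \sqrt z$, we get
\[
 \sum_i \ell_i \ln \frac{\ell}{\ell_i} \leq \sum_i \sqrt{\ell_i \ell} \leq \ell \cdot \Bigl(1 + \frac 13 \sum_{j \geq 0} 0.7^{j/2}\Bigr) \leq 4\ell.
\]
Together, these bounds give $\sum_i \ell_i \ln(\ell_i/h^5) \geq \ell \ln(\ell/h^5) - 5\ell$. Since $R(\ell) = \ell/5 + \sum_i R(\ell_i)$, inequality~\eqref{eq:R} follows. In particular, $R(m) = \Omega(n \log n)$.

\medskip\noindent
\emph{Part (b).} We use the mirror image of Lemma~\ref{lem:pass}, in which retreats run to the right. It does not matter which beads are closed in this direction. As before, a retreat from a bead of a marker clears no remnant. A retreat from a trigger has $y \leq Z$ while it stays in the trigger. The trigger is followed by a gap of length $3Z$, so the retreat never leaves it.

A step along a single edge visits a new end of that edge, so no edge is used twice in this way. These steps cost at most the total weight of the graph, which is $O(n)$. We charge every other step to the block that owns the bead in question. A block owns $O(h^2)$ beads. Their races cost $O(h^2)$ each. The returns at its markers cost $O(h)$ each. In its trigger, there are at most $h$ jumps and $h$ returns, each of length $O(Z)$. Hence, each block is charged $O(h^4)$.

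A sub-block has at most $7/9$ of the length of its parent, so the recursion has fewer than $h$ levels. The non-empty blocks of one level are disjoint and have length at least $h^5$. Thus, there are at most $m/h^4$ non-empty blocks, and the total charge is $O(m)$.
\end{proof}

\subsection{Approximation Ratio}

In practice, one often runs the heuristic from all starting vertices and keeps the best result. Even this does not give a constant ratio on sparse graphs with random weights.

\begin{theorem}
\label{thm:allstarts}
For every sufficiently large $n$, there is a connected planar graph with $n$ vertices and maximum degree three such that, under random weights and with high probability,
\[
 \frac{\min_v L(v)}{\opt} = \Theta(\log n).
\]
\end{theorem}

\begin{proof}
A \emph{double chain} consists of two one-way chains whose right ends are identified. Join two double chains to a ring by two paths with at least $10m$ edges each, choosing their lengths so that there are $n$ vertices in total. The resulting graph is planar and admissible. With high probability, Theorem~\ref{thm:chain} applies to all four one-way chains. Then the total weight, and hence $\opt$, is $O(n)$.

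Let $v$ be any vertex. One of the double chains is at least $5m$ hops away from $v$. The visited vertices are always connected. So the first vertex of this double chain that the walk visits is one of its two ends, and the $3m$ vertices in front of this end have been visited before. Either end is the left end of a one-way chain. Thus, $L(v) = \Omega(n \log n)$ by Theorem~\ref{thm:chain}(a). The upper bound on the ratio is Corollary~\ref{cor:upper}.
\end{proof}

\section{Dependence on the Starting Vertex}
\label{sec:start}

\subsection{Best and Worst Start}

The \emph{necklace} with $n$ vertices consists of a one-way chain and an \emph{outer path} that joins its two ends. It is planar and admissible. Let $S$ be the set of vertices of the outer path that are at least $4m$ hops away from the chain. Then $|S| \geq n/2$.

For $v \in S$, consider the race at $v$ between the two directions of the outer path. We call $v$ \emph{slow} if the direction towards the left end of the chain wins, and \emph{fast} otherwise. Every $v \in S$ is slow with probability exactly $1/2$.

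\begin{theorem}
\label{thm:necklace}
On the necklace with random weights, the following holds with high probability.
\begin{enumerate}
\item[(a)] $\opt = \Theta(n)$, $L(v) = \Theta(n)$ for all fast $v$, and $L(v) = \Theta(n \log n)$ for all slow $v$.
\item[(b)] A fraction of $1/2 \pm o(1)$ of the vertices in $S$ is slow.
\item[(c)] There are $\Omega(n)$ edges that join a slow vertex to a fast vertex.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part (a).} Assume that the weights are good. The total weight is $O(n)$, and every spanning tree contains all but at most one edge of the outer path. Hence, $\opt = \Theta(n)$.

By Lemma~\ref{lem:race}, the walk from $v \in S$ spends $O(h^2)$ on the race at $v$ and then follows the winning direction edge by edge. If $v$ is slow, then the walk enters the chain from the left. Theorem~\ref{thm:chain}(a) and Corollary~\ref{cor:upper} give $L(v) = \Theta(n \log n)$.

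If $v$ is fast, then the walk enters from the right, and its pass costs $O(n)$ by Theorem~\ref{thm:chain}(b). It then follows the outer path edge by edge until this path is completely visited, again at a cost of $O(n)$. Only remnants are left now. If there are any, the walk makes one step of length $O(n)$ to the outer end of the leftmost or the rightmost remnant and runs through this remnant. All other remnants lie on one side, and the route around the outer path is much longer than the chain. As in the proof of Lemma~\ref{lem:pass}, the walk therefore clears them in order, each edge by edge, and a jump across a gap of length $g$ costs at most $1.04g$. These gaps are disjoint, so the cost is $O(n)$. Finally, $L(v) \geq \opt$.

\medskip\noindent
\emph{Part (b).} Whether $v$ is slow depends only on the edges within $h$ hops of $v$. The number of slow vertices thus has mean $|S|/2$ and variance $O(nh)$. We apply Chebyshev's inequality.

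\medskip\noindent
\emph{Part (c).} Let $\{v,v'\}$ be an edge inside $S$ with weight $w$. Let $w_1, w_2, \ldots$ be the weights of the edges that lead from $v$ away from $v'$, and let $w'_1, w'_2, \ldots$ be those that lead from $v'$ away from $v$. With constant probability, $w \in (2,3)$ and $w_1, w'_1 \in (3,4)$. Condition on this event. For $j \geq 2$, we have
\[
 \probab\bigl(w_j \geq 8 + w_2 + \ldots + w_{j-1}\bigr) = e^{-8} \cdot 2^{-(j-2)},
\]
and likewise for $w'_j$. So, with probability at least $1-4e^{-8}$, none of these events occurs for $2 \leq j \leq h$. Then the race at $v$ starts with a step to $v'$ and never turns around, and the race at $v'$ starts with a step to $v$ and never turns around. Thus, with probability $\Omega(1)$, exactly one of $v$ and $v'$ is slow. Chebyshev's inequality applies as in~(b).
\end{proof}

Together with Corollary~\ref{cor:upper}, this solves Aldous's open problem.

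\begin{corollary}
\label{cor:ratio}
The supremum of $\max_v L(v)/\min_v L(v)$ over all connected graphs with $n$ vertices and positive edge weights is $\Theta(\log n)$. The order is the same for planar graphs of maximum degree three.
\end{corollary}

Theorem~\ref{thm:necklace} also answers his two further questions. By~(c), the average of $|L(v)-L(v')|$ over all edges $\{v,v'\}$ is $\Theta(n \log n)$, which is the order of the longest walk. And random weights need not make the length concentrate, even up to constant factors. For a fixed $v \in S$, the length $L(v)$ is $\Theta(n)$ and $\Theta(n \log n)$ with probability $1/2-o(1)$ each. For a uniformly random start, both outcomes have probability at least $1/4-o(1)$.

\subsection{Random Start}

On the necklace, $\sd(L)$ and $\avg(L)$ have the same order, because slow vertices are common. To disprove the conjecture, we dilute them with many vertices that all behave like a single fast vertex. A clique is suitable since its random shortest path metric is tiny: by a result of Janson~\cite{Janson}, the complete graph on $k$ vertices with random weights has diameter $(3+o(1)) \ln k/k$ with high probability.

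\begin{theorem}
\label{thm:sd}
For every sufficiently large $n$, there is a connected graph with $n$ vertices such that, under random weights and with probability at least $1/2-o(1)$,
\[
 \frac{\sd(L)}{\avg(L)} = \Omega\bigl(\sqrt{\log n}\bigr).
\]
Consequently, the supremum of $\sd(L)/\avg(L)$ over all connected graphs with $n$ vertices and positive edge weights is $\Theta(\sqrt{\log n})$.
\end{theorem}

\begin{proof}
Let $n' = \lfloor n/\ln n \rfloor$. Take the necklace with $n'$ vertices, with $h$, $m$, and $S$ defined in terms of $n'$, and let $z$ be a middle vertex of its outer path. Join $z$ by a single edge, the \emph{bridge}, to a clique on $k = n-n'$ new vertices. This does not change distances within the necklace.

With probability $1/2-o(1)$, all of the following hold: the weights of the necklace are good, $z$ is fast, the clique has diameter at most $4\ln k/k$, and the weight of the bridge lies between $k^{-1/2}$ and $\ln k$. Assume that this is the case. Then $\opt = O(n')$.

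A walk that starts in the clique visits the whole clique first, because the bridge is heavier than the diameter of the clique. This costs $O(\log n)$. The walk then moves to $z$ and continues like the walk from $z$ in the necklace. So its length is $O(n')$, by the proof of Theorem~\ref{thm:necklace}(a). The remaining starts make up a fraction of at most $1/\ln n$, and each costs $O(n' \log n)$ by Corollary~\ref{cor:upper}. Hence,
\[
 \avg(L) = O(n').
\]

Let $S'$ be the set of vertices of $S$ that lie between $z$ and the left end of the chain and are more than $3h$ hops away from $z$. Then $|S'| \geq n'/4$. As in Theorem~\ref{thm:necklace}(b), at least $n'/10$ vertices of $S'$ are slow with high probability. Until it visits $z$, a walk from $S'$ coincides with the walk in the necklace alone. For a slow start, that walk completes its pass before it visits $z$, and so it costs $\Omega(n' \log n)$. Therefore,
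\[
 \avg(L^2) = \Omega\left(\frac{n'}{n} \cdot (n' \log n)^2\right) = \Omega\bigl((n')^2 \log n\bigr).
\]
This proves the lower bound on $\sd(L)/\avg(L)$. The upper bound is Corollary~\ref{cor:upper}.
\end{proof}

If we may choose the weights, then the clique can be replaced by a path with $k$ vertices whose total weight is smaller than that of the bridge. The proof remains the same. Thus, the conjecture fails, by the same order, for planar graphs of maximum degree three.

\section{Concluding Remarks}

\subsection{General Probability Distributions}

The analysis of the one-way chain uses two properties of the weights: races are fair, and path weights concentrate as in Lemma~\ref{lem:regular}. Both hold for independent weights with any common positive, atomless distribution that has a finite exponential moment. We only have to scale the mean to $1$ and adjust the constant in the definition of $h$. Hence, Theorems~\ref{thm:chain} and~\ref{thm:allstarts} and parts~(a) and~(b) of Theorem~\ref{thm:necklace} hold for all such distributions. In particular, they hold for uniform weights and for arbitrarily small random perturbations of unit weights.

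\subsection{Open Problems}

We end with three questions that our results leave open.
\begin{enumerate}
\item Theorem~\ref{thm:growth} is tight for linear growth and whenever its sum is bounded on a sparse graph. Is it tight in between? For instance, can the expected approximation ratio be unbounded on sparse graphs with $\beta(r) = \Theta(r \log r)$?
\item Our counterexample to the conjecture uses either large degrees or weights of different magnitudes. Is $\sd(L)/\avg(L)$ bounded in probability on graphs of bounded degree with $\Exp(1)$ weights?
\item Aldous~\cite{Aldous} also expects the suitably normalized length of the walk to converge to a constant on complete graphs and grids with random weights, and on random points in the square. We have not settled this. Theorem~\ref{thm:necklace} shows that a proof must use more about these models than the independence of the weights.
\end{enumerate}

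\end{document}
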